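\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\wedge}
\newcommand{\im}{\operatorname{im}}

\title{A short proof of the stability of\\ locally conformally K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}. Primary 53C55; Secondary 32G05.}
\footnotetext{\textit{Key words and phrases}. Locally conformally K\"ahler metrics, stability, elliptic complexes.}}

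\begin{abstract}
We give a short proof of Goto's stability theorems for locally conformally K\"ahler structures, under deformations of both the complex structure and the flat line bundle. We keep the fundamental form closed and remove its $(0,2)$-part by solving a linear equation, whose operator is a Dolbeault Laplacian plus a term of finite rank. This replaces the inductive construction of a power series and the proof of its convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=(M,J)$ be a compact complex manifold. A \emph{locally conformally K\"ahler structure} (l.c.k structure) on $X$ is a positive real $(1,1)$-form $\omega$ such that $d\omega=\eta\w\omega$ for a closed real $1$-form $\eta$, the \emph{Lee form}. The class of $\eta$ determines a flat real line bundle $L$, and $\omega$ may be viewed as a K\"ahler form with values in $L$.

By a theorem of Kodaira and Spencer \cite{KS}, a K\"ahler form survives every small deformation of $J$. Ornea and Verbitsky \cite{OV} proved the analogue for l.c.k structures with potential, while Belgun \cite{Bel} found Inoue surfaces on which it fails. Goto \cite{Go} gave a general sufficient condition, the $\pa\db$-lemma at degree $(0,2)$ for $L$-valued forms (Definition \ref{def}). The aim of this note is to simplify the proof of his results, of which the principal ones are the following.

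\medskip
\noindent{\sc Theorem \ref{thC}.}
{\it Suppose that $(X,L)$ satisfies the $\pa\db$-lemma at degree $(0,2)$. Along any analytic deformation $\{J_t\}$ of $J$, the form $\omega$ extends for small $t$ to an analytic family of l.c.k structures on $(M,J_t)$ with flat line bundle $L$.}

\medskip
\noindent{\sc Theorem \ref{thL}.}
{\it Suppose in addition that $H^3(X,L)=0$. Along any analytic deformation $\{L_s\}$ of $L$, the form $\omega$ extends for small $s$ to an analytic family of l.c.k structures on $X$ with flat line bundles $L_s$.}

\medskip
Goto looks for $\omega_t$ in the shape $e^{a(t)}e^{b(t)}\cdot\omega$, which has the correct type, and makes it closed by determining the series $b(t)$ term by term. This requires an analysis of the obstruction at each order, Hodge theory for a complex beginning with real $(1,1)$-forms, and a convergence argument, for which he refers to his earlier papers. Rao, Wan and Zhao \cite{RWZ} treat trivial $L$ under a closely related hypothesis, also by power series followed by convergence and regularity estimates. The original proof in \cite{KS} uses a fourth order operator whose kernel must be shown to have constant dimension. Liu and Shen \cite{LS} recently approached the K\"ahler case through explicit sections of Hodge bundles. These last two arguments rely on the Hodge decomposition of a K\"ahler manifold.

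We impose the two conditions on $\omega_t$ in the opposite order. For the operator $d_\eta=d-\eta\w$, every closed real $2$-form can be written as
\[
c_1\sigma_1+\dots+c_m\sigma_m+d_\eta\xi ,
\]
with fixed closed forms $\sigma_j$, constants $c_j$ and a $1$-form $\xi$. Such a form has type $(1,1)$ for $J_t$ exactly when its $(0,2)$-part vanishes, and this is a linear equation for $(c,\xi)$. Goto's hypothesis implies that at $t=0$ these $(0,2)$-parts exhaust the $\db_\eta$-closed $(0,2)$-forms. The associated Laplacian is therefore invertible at $t=0$, hence for small $t$, and its inverse gives a formula for $\omega_t$. No information on the cohomology of the deformed manifolds is needed.

The ingredients are familiar; our contribution is the choice of the complex to which they are applied. Removing an exact $(0,2)$-part by means of $d(\gamma+\overline\gamma)$ is a classical device. The persistence of the invertibility of a Laplacian is the principle behind the semicontinuity theorem of \cite{KS}. The computation in Lemma \ref{lemA} is essentially that of \cite[Lemma 3.2]{Go}, and for trivial $L$ its conclusion is the hypothesis used by Bingener \cite{Bin} for K\"ahler spaces. The extension of closed forms when the Lee form varies was carried out with power series by Apostolov and Dloussky \cite[Section 4.1]{AD}.

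In Section 2 we fix notation and state the theorems. In Section 3 we prove them, using only textbook facts on elliptic operators. For examples we refer to \cite[Sections 4--7]{Go}.

\section{Stability theorems for l.c.k structures}

Throughout, $X=(M,J)$ is a compact complex manifold and $\omega$ is an l.c.k structure on $X$ with Lee form $\eta$. We write $\Omega^k$ for the space of smooth real $k$-forms and $\Omega^{p,q}$ for the space of smooth complex forms of type $(p,q)$ with respect to $J$. The $(p,q)$-part of a form $\alpha$ with respect to $J$ is denoted by $\alpha^{p,q}$.

The operator $d_\eta=d-\eta\w$ satisfies $d_\eta^2=0$ and $d_\eta\omega=0$. It splits by type as $d_\eta=\pa_\eta+\db_\eta$, so that
\[
\pa_\eta^2=\db_\eta^2=\pa_\eta\db_\eta+\db_\eta\pa_\eta=0 .
\]
Write $\eta=df_i$ on the members of an open cover. The locally constant functions $e^{f_j-f_i}$ define the flat line bundle $L$ \emph{corresponding to} $\omega$. The map $\alpha\mapsto\{e^{-f_i}\alpha\}$ identifies ordinary forms with $L$-valued forms, and $d_\eta,\pa_\eta,\db_\eta$ with the usual operators on $L$-valued forms. We always use this identification. Thus $H^k(X,L)$ is the cohomology of $(\Omega^\bullet,d_\eta)$. It is finite dimensional because this complex is elliptic.

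A family of smooth sections of a vector bundle over $M$ is called \emph{analytic} if, for every $k$, it is a real analytic map from the parameter domain to the Banach space of $C^k$ sections. Other conventions are covered by Remark \ref{remreg}. Flat line bundles with positive transition functions are classified by $H^1(M,\R)$. After choosing closed forms that represent a basis of this space, an analytic deformation $\{L_s\}$ of $L$ is therefore given by an analytic family of closed $1$-forms $\{\eta_s\}$ with $\eta_0=\eta$.

\begin{definition}\label{def}
The pair $(X,L)$ satisfies the \emph{$\pa\db$-lemma at degree $(0,2)$} if for each $\alpha\in\Omega^{0,2}$ with $\db_\eta\alpha=0$ the equation $\pa_\eta\db_\eta\gamma=\pa_\eta\alpha$ has a solution $\gamma\in\Omega^{0,1}$.
\end{definition}

Let $\{J_t\}_{|t|<\e}$ be an analytic family of complex structures on $M$ with $J_0=J$, and let $\{L_s\}_{|s|<\e}$ be an analytic family of flat line bundles with $L_0=L$. The next four theorems are due to Goto and carry the same numbers in \cite{Go}.

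\begin{theorem}\label{thC}
Suppose that $(X,L)$ satisfies the $\pa\db$-lemma at degree $(0,2)$. Then for some $\e'\in(0,\e)$ there is an analytic family $\{\omega_t\}_{|t|<\e'}$ with $\omega_0=\omega$ such that each $\omega_t$ is an l.c.k structure on $(M,J_t)$ with corresponding flat line bundle $L$.
\end{theorem}

\begin{theorem}\label{thL}
Suppose that $(X,L)$ satisfies the $\pa\db$-lemma at degree $(0,2)$ and that $H^3(X,L)=0$. Then for some $\e'\in(0,\e)$ there is an analytic family $\{\omega_s\}_{|s|<\e'}$ with $\omega_0=\omega$ such that each $\omega_s$ is an l.c.k structure on $X$ with corresponding flat line bundle $L_s$.
\end{theorem}

The group $H^3(X,L)$ contains a first order obstruction. A dot denotes the derivative at $s=0$.

\begin{theorem}\label{thO}
If $\omega$ extends to a smooth family $\{\omega_s\}$ of l.c.k structures on $X$ with corresponding flat line bundles $L_s$, then $[\dot\eta\w\omega]=0$ in $H^3(X,L)$.
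\end{theorem}

Finally, both deformations may be performed at once.

\begin{theorem}\label{thCL}
Under the hypotheses of Theorem \ref{thL}, for some $\e'\in(0,\e)$ there is an analytic family $\{\omega_{s,t}\}_{|s|,|t|<\e'}$ with $\omega_{0,0}=\omega$ such that each $\omega_{s,t}$ is an l.c.k structure on $(M,J_t)$ with corresponding flat line bundle $L_s$.
\end{theorem}

\section{Proof of the main theorems}

We derive the three stability theorems from a single statement, in which the parameter $\tau$ ranges over a neighbourhood of $0$ in $\R^r$.

\begin{theorem}\label{main}
Let $\{J_\tau\}$ and $\{\eta_\tau\}$ be analytic families of complex structures and of closed real $1$-forms on $M$, with $J_0=J$ and $\eta_0=\eta$. Assume that
\begin{enumerate}
\item[\rm(a)] every $\db_\eta$-closed $(0,2)$-form is the $(0,2)$-part of a real $d_\eta$-closed $2$-form;
\item[\rm(b)] either $\eta_\tau=\eta$ for all $\tau$, or $H^3(X,L)=0$.
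\end{enumerate}
Then for $\tau$ near $0$ there is an analytic family $\{\omega_\tau\}$ with $\omega_0=\omega$ such that $\omega_\tau$ is an l.c.k structure on $(M,J_\tau)$ with Lee form $\eta_\tau$.
\end{theorem}

Theorems \ref{thC}, \ref{thL} and \ref{thCL} are the cases $\tau=t$, $\tau=s$ and $\tau=(s,t)$, in view of the following lemma.

\begin{lemma}\label{lemA}
The $\pa\db$-lemma at degree $(0,2)$ implies condition {\rm(a)}.
\end{lemma}

\begin{proof}
For $\alpha$ and $\gamma$ as in Definition \ref{def}, put $\beta=\alpha+\pa_\eta\gamma$. Then $d_\eta\beta=\pa_\eta\alpha-\pa_\eta\db_\eta\gamma=0$. Since $\pa_\eta\gamma$ has type $(1,1)$, the real $d_\eta$-closed form $\beta+\overline\beta$ has $(0,2)$-part $\alpha$.
\end{proof}

All the analysis is contained in the next lemma. Let $W^k$ denote the Sobolev space of sections with $k$ derivatives in $L^2$. Besides the Sobolev embedding theorem, we use two standard facts about an elliptic differential operator $P$ of order two on a compact manifold \cite[Chapter IV]{We}:
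\begin{enumerate}
\item[(E1)] if $P$ is formally self-adjoint, then $P\colon W^2\to W^0$ is Fredholm of index zero;
\item[(E2)] if $u\in W^2$ and $Pu\in W^k$, then $u\in W^{k+2}$.
\end{enumerate}
Both remain true if we add to $P$ an operator $W^0\to W^0$ that is bounded, has finite rank and takes smooth values.

\begin{lemma}\label{lemB}
Let $E,F,G$ be real vector bundles over $M$, let $m\ge0$, and consider a sequence of maps between spaces of smooth sections
\[
\R^m\oplus\Gamma(E)\xrightarrow{\ A_\tau\ }\Gamma(F)\xrightarrow{\ B_\tau\ }\Gamma(G),
\qquad A_\tau(c,\xi)=\sum_{j=1}^m c_j\,\varphi_{j,\tau}+D_\tau\xi .
\]
Here $D_\tau$ and $B_\tau$ are first order differential operators whose coefficients, as well as the sections $\varphi_{j,\tau}$, are analytic in $\tau$. Assume that
\begin{enumerate}
\item[\rm(i)] $B_\tau A_\tau=0$ for all $\tau$;
\item[\rm(ii)] $\ker B_0=\im A_0$;
\item[\rm(iii)] the principal symbols $a$ of $D_0$ and $b$ of $B_0$ satisfy $\ker b=\im a$ at every nonzero real covector.
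\end{enumerate}
Then every $x\in\ker A_0$ extends, for $\tau$ near $0$, to an analytic family $x_\tau\in\ker A_\tau$ with $x_0=x$.
\end{lemma}

\begin{proof}
Fix metrics on $M,E,F,G$ and $\R^m$, take formal adjoints, and set
\[
\Box_\tau=A_\tau A_\tau^*+B_\tau^*B_\tau
=\bigl(D_\tau D_\tau^*+B_\tau^*B_\tau\bigr)
+\sum_{j=1}^m\langle\,\cdot\,,\varphi_{j,\tau}\rangle\,\varphi_{j,\tau}.
\]
At $\tau=0$ the symbol of the operator in parentheses is, up to sign, $aa^*+b^*b$. Its kernel is $\ker b\cap(\im a)^\perp$, which is zero by (iii). So this operator is elliptic, and (E1) and (E2) apply to $\Box_0$. If $\Box_0u=0$, then $u$ is smooth, and pairing with $u$ gives $A_0^*u=0$ and $B_0u=0$. By (ii), $u$ lies in $\im A_0$ and is orthogonal to it, so $u=0$. Hence $\Box_0\colon W^2\to W^0$ is invertible by (E1).

Ellipticity and invertibility are open conditions, so both hold for all $\tau$ in a ball $U$ around $0$. By (E2), $\Box_\tau\colon W^{k+2}\to W^k$ is then invertible for every $k\ge0$ and every $\tau$ in this same ball. These bounded operators depend analytically on $\tau$, and hence so do their inverses. By the Sobolev embedding theorem,
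\[
u_\tau=\Box_\tau^{-1}A_\tau x,\qquad x_\tau=x-A_\tau^*u_\tau
\]
are smooth and form analytic families on $U$. We have $x_0=x$ because $A_0x=0$. Finally,
\[
A_\tau x_\tau=\Box_\tau u_\tau-A_\tau A_\tau^*u_\tau=B_\tau^*B_\tau u_\tau ,
\]
and (i) gives $\|A_\tau x_\tau\|^2=\langle B_\tau A_\tau x_\tau,\,B_\tau u_\tau\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first parametrize closed forms. Choose real $d_\eta$-closed $2$-forms $\sigma_1=\omega,\sigma_2,\dots,\sigma_m$ whose classes span $H^2(X,L)$. Each $\sigma_j$ extends to an analytic family of real $d_{\eta_\tau}$-closed forms $\sigma_{j,\tau}$. Indeed, if $\eta_\tau=\eta$ we take the constant family. If $H^3(X,L)=0$, we apply Lemma \ref{lemB}, with no finite dimensional summand, to
\[
\Omega^2\xrightarrow{\ d_{\eta_\tau}\ }\Omega^3\xrightarrow{\ d_{\eta_\tau}\ }\Omega^4 ,
\]
whose symbol sequence is that of the de Rham complex. Now define
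\[
\Phi_\tau\colon\R^m\oplus\Omega^1\to\Omega^2,\qquad
\Phi_\tau(c,\xi)=\sum_{j=1}^m c_j\,\sigma_{j,\tau}+d_{\eta_\tau}\xi .
\]
The values of $\Phi_\tau$ are $d_{\eta_\tau}$-closed, and the image of $\Phi_0$ consists of all real $d_\eta$-closed $2$-forms.

Next we transport types to $X$. The endomorphism $g_\tau=\frac12(1-J_\tau J)$ of $TM$ satisfies $g_0=1$ and $g_\tau J=J_\tau g_\tau$. For small $\tau$ its action on forms,
\[
(\rho_\tau\alpha)(v_1,\dots,v_k)=\alpha(g_\tau v_1,\dots,g_\tau v_k),
\]
is therefore an isomorphism, analytic in $\tau$, which takes type $(p,q)$ for $J_\tau$ to type $(p,q)$ for $J$. As $J_\tau$ is integrable, $\delta_\tau=\rho_\tau\, d_{\eta_\tau}\,\rho_\tau^{-1}$ maps $\Omega^{p,q}$ into $\Omega^{p+1,q}\oplus\Omega^{p,q+1}$.

Regarding all bundles as real bundles, we apply Lemma \ref{lemB} to
\[
\R^m\oplus\Omega^1\xrightarrow{\ A_\tau\ }\Omega^{0,2}\xrightarrow{\ B_\tau\ }\Omega^{0,3},
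\qquad
A_\tau y=(\rho_\tau\Phi_\tau y)^{0,2},\quad B_\tau\alpha=(\delta_\tau\alpha)^{0,3}.
\]
Its hypotheses are checked as follows.
\begin{enumerate}
\item[(i)] We have $\delta_\tau(\rho_\tau\Phi_\tau y)=0$, and the $(0,3)$-part of this equation is $B_\tau A_\tau y=0$.
\item[(ii)] We have $B_0=\db_\eta$, and $\im A_0$ consists of the $(0,2)$-parts of all real $d_\eta$-closed $2$-forms. Hence $\ker B_0=\im A_0$ by (a).
\item[(iii)] At a real covector $\theta\ne0$ the symbols are $\xi\mapsto\theta^{0,1}\w\xi^{0,1}$ and $\alpha\mapsto\theta^{0,1}\w\alpha$. This sequence is exact because $\theta^{0,1}\neq0$ and every $(0,1)$-covector is the $(0,1)$-part of a real one.
\end{enumerate}
The element $x=((1,0,\dots,0),0)$ satisfies $\Phi_0x=\omega$ and $A_0x=\omega^{0,2}=0$. Let $x_\tau\in\ker A_\tau$ be its extension, and put
\[
\omega_\tau=\Phi_\tau x_\tau=\Phi_\tau\bigl(x-A_\tau^*\,\Box_\tau^{-1}A_\tau x\bigr).
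\]
This is an analytic family of real $d_{\eta_\tau}$-closed forms with $\omega_0=\omega$. The equation $A_\tau x_\tau=0$ says that the $(0,2)$-part of $\omega_\tau$ with respect to $J_\tau$ vanishes. Being real, $\omega_\tau$ has type $(1,1)$ for $J_\tau$. Since $\omega(v,Jv)>0$ on the compact unit sphere bundle of $M$, also $\omega_\tau(v,J_\tau v)>0$ there for small $\tau$.
\end{proof}

For completeness we include the first order argument of \cite{Go} for the obstruction.

\begin{proof}[Proof of Theorem \ref{thO}]
We may assume $\dim_{\mathbb C}X\ge2$. Then $\omega_s$ determines its Lee form $\eta'_s$, which is smooth in $s$, cohomologous to $\eta_s$, and equal to $\eta$ at $s=0$. Thus $\dot\eta'=\dot\eta+df$ for some function $f$. Differentiating $d\omega_s=\eta'_s\w\omega_s$ gives $d_\eta\dot\omega=\dot\eta'\w\omega$, that is, $\dot\eta\w\omega=d_\eta(\dot\omega-f\omega)$.
\end{proof}

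\begin{remark}\label{remreg}
The parameter enters only through products, derivatives along $M$ and inverses. The same proof therefore produces a smooth family $\{\omega_\tau\}$ from smooth families $\{J_\tau\}$ and $\{\eta_\tau\}$.

Likewise, suppose that the data are power series in $\tau$ converging in every $C^k$ norm on one polydisc. Then the coefficients of $\Box_\tau$ extend holomorphically to complex $\tau$. On a smaller complex polydisc $\Box_\tau$ is still elliptic and invertible from $W^2$ to $W^0$, so by (E2) its inverse $W^k\to W^{k+2}$ is holomorphic there for every $k$. Hence the Taylor series of $\omega_\tau$ also converges in every $C^k$ norm on one polydisc.
\end{remark}

\begin{remark}
For $\tau\ne0$, the integrability of $J_\tau$ is used only to obtain $B_\tau A_\tau=0$. This identity is used only in the last line of the proof of Lemma \ref{lemB}, for one value of $\tau$ at a time. So our formula defines $\omega_\tau$ for any analytic family of almost complex structures through $J$, and $\omega_\tau$ is l.c.k at each small $\tau$ for which $J_\tau$ is integrable. The set of such $\tau$ may be singular, as happens for Kuranishi families.
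\end{remark}

\begin{remark}
Condition (a) is equivalent to the surjectivity of the natural map from the real space $H^2(X,L)$ to the Dolbeault group $H^{0,2}(X,L)$, because $\db_\eta\gamma$ is the $(0,2)$-part of $d_\eta(\gamma+\overline\gamma)$ for $\gamma\in\Omega^{0,1}$. If $\eta=0$, it holds because harmonic $(0,2)$-forms on a compact K\"ahler manifold are closed. Thus the argument also proves the theorem of Kodaira and Spencer.
\end{remark}

\end{document}
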